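\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{Note}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{THE UNIVERSAL CARDINAL ORDERING BEYOND DIMENSION ONE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
San Mart\'in, Moscoso and Gonz\'alez G\'omez found the permutation
$\sigma_{2^p}$ that orders the $2^p$-periodic orbit of a unimodal period
doubling cascade. We extend their theorem to strongly dissipative
H\'enon-like maps at the accumulation point of the cascade, with a sharp
error term. Let $b$ measure the Jacobian, let $\alpha=2.5029\ldots$, and put
$L=\log_\alpha(1/|b|)$ and $\kappa=\log_\alpha 2$. For every $p$, the
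permutation gives the exact cardinal of the $x$-coordinate of each point whose
time passes an explicit test on its binary digits. The proportion of misplaced
points is zero for $p\le L-C$ and comparable to $|b|^\kappa$ for $p\ge L+C$,
although the symbolic sequence never changes. A digit formula identifies the
inverted pairs away from resonances. Observables whose level curves have slope
at most $\eta$ from the vertical recover the whole permutation up to
$p\asymp(1+\eta/|b|)^\kappa L$ and no further. A $C^1$ observable that
recovers it for all $p$ has zero differential on the attractor.
\end{abstract}

\maketitle

\section{Introduction}

Period doubling \cite{Fei} is observed in dissipative systems of many kinds,
and unimodal maps are the standard model for it. In that model the relative
position of the points of each orbit is known. The $8$-periodic orbit, for
instance, has the symbolic sequence CRLRRRLR, and its points satisfy
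\[
x_1>x_5>x_7>x_3>x_4>x_8>x_6>x_2 .
\]
The return map of a flow, however, is invertible, so it is never exactly
unimodal. A more faithful model is the H\'enon recurrence
\begin{equation}\label{henon}
x_{t+1}=a-x_t^2-b\,x_{t-1}
\end{equation}
with a small Jacobian $b\neq0$. For an orbit of fixed period, continuity shows
that the ordering survives when $b$ is small enough. But a given system has a
fixed $b$ and orbits of unbounded period, whose points lie much closer to each
other than $|b|$. Continuity says nothing about their order. This is the
problem that we study.

We first recall what is known. Metropolis, Stein and Stein \cite{MSS} found
that the symbolic sequences of unimodal maps are universal. By kneading theory
\cite{MT}, these sequences determine the order of the points. San Mart\'in,
Moscoso and Gonz\'alez G\'omez \cite{SMG1} made the order explicit along the
cascade, by means of a permutation $\sigma_{2^p}$ which is written down from
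$p$ alone. They later obtained a composition law for such permutations
\cite{SMG2}. Products of permutations for maps with several turning points are
treated in \cite{BGMRT}. All these arguments rest on the monotonicity of the
branches of an interval map.

In the plane, the universality of the cascade was established by Collet,
Eckmann and Koch \cite{CEK}, and its Cantor attractor was constructed by
Gambaudo, van Strien and Tresser \cite{GST}. The works closest to ours are
those on H\'enon renormalization. De Carvalho, Lyubich and Martens \cite{CLM}
showed that the pieces of the attractor are tilted by about $b^{2^k}$ at the
$k$-th renormalization, that the attractor carries no continuous invariant line
field, and that it lies on no smooth curve. Hazard, Lyubich and Martens
\cite{HLM} used the tilt to make the projections of certain pieces overlap, and
deduced unbounded geometry for almost every small $b$. Lyubich and Martens
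\cite{LM} proved that most pieces nevertheless have asymptotically
one-dimensional geometry. The competition between the tilt and the size of a
piece, which is due to \cite{CLM,HLM}, is also the mechanism behind our
results. Those papers study the metric geometry of the attractor. To our
knowledge, the following questions about its ordering have not been answered.

i) For fixed $b$ and arbitrary $p$, which points of the $2^p$-periodic orbit
occupy exactly the position predicted by $\sigma_{2^p}$, and how many do not?

ii) How are the other points ordered?

iii) Can $\sigma_{2^p}$ be restored by measuring a better quantity than $x$?

Theorem \ref{main} answers the first question. The prediction is exact outside
an explicit set of times. The proportion of errors is of order $|b|^\kappa$,
with $\kappa=0.7555\ldots$, uniformly for all periods beyond a threshold of
order $|b|^{-\kappa}$. Theorem \ref{law} answers the second question away from
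resonances. Theorems \ref{best} and \ref{never} answer the third. A well chosen
observable raises the number of correctly ordered doublings from order
$\log(1/|b|)$ to order $|b|^{-\kappa}\log(1/|b|)$. This is optimal among
observables with nearly vertical level curves, and no smooth coordinate orders
all the orbits.

Section 2 fixes the notation. Section 3 begins with the estimates that we take
from \cite{CLM} and turns them into a linear recurrence for the difference of
two points. The theorems are then deduced from that recurrence and illustrated
by examples. Section 4 discusses their scope.

\section{Definitions and notation}

Let $I=[-1,1]$. A \emph{H\'enon-like map} is a map
\[
F:I^2\to I^2,\qquad F(x,y)=(g(x,y),x),\qquad g(x,y)=f(x)-\varepsilon(x,y),
\]
of the class considered in \cite[\S3.3]{CLM}. In particular, $f$ and
$\varepsilon$ extend holomorphically to a fixed complex neighbourhood $\Omega$,
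the map $f$ is unimodal with a nondegenerate maximum, and $\varepsilon$ is
small. Note that $\det DF=-\partial_yg$. An \emph{orbit} of $F$ is a sequence
$(x_t)_{t\in\Z}$ in $I$ with $x_{t+1}=g(x_t,x_{t-1})$. We write
$z_t=(x_t,x_{t-1})$, so that $F(z_t)=z_{t+1}$.

The period doubling renormalization of \cite[\S3.5]{CLM} is
\[
RF=\Psi^{-1}\circ F^2\circ\Psi,\qquad
\Psi(x,y)=H^{-1}(\lambda(x),\lambda(y)),\qquad H(x,y)=(g(x,y),y).
\]
Here $H$ is inverted near the critical value, $\lambda$ is a decreasing affine
map, and $\Psi$ maps $I^2$ into itself. The construction does not involve the
sign of $\det DF$. Its fixed point is $(f_*(x),x)$, where
$f_*=\lambda_*^{-1}\circ f_*^2\circ\lambda_*$. The map $\lambda_*$ has slope
$-1/\alpha$ and fixes the critical point $c_*$ of $f_*$. Differentiating the
fixed point equation twice at $c_*$ gives
\begin{equation}\label{slope}
f_*'(f_*(c_*))=-\alpha .
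\end{equation}

\begin{defi}
A family $F_b=(f_b-\varepsilon_b,x)$ of infinitely renormalizable H\'enon-like
maps, depending continuously on $b$ in an interval that contains $0$, is
\emph{admissible} if there is $M>1$ such that
$\|\varepsilon_b\|_\Omega\le M|b|$ and, for $b\ne0$,
\[
M^{-1}\le b^{-1}\det DF_b\le M\quad\text{on }I^2 .
\]
\end{defi}

The basic example, after an affine change of variable, is \eqref{henon} along
the curve $a=a_*(b)$ of infinitely renormalizable maps through the Feigenbaum
parameter \cite[\S4]{CLM}.

We fix an admissible family and write $F=F_b$. \emph{Throughout, $b\neq0$ is
sufficiently small.} Unless otherwise stated, the required smallness and all
constants depend only on the family. For $Y>0$, the notation $X\asymp Y$ means
$Y/C\le X\le CY$, so it also asserts that $X>0$. We put
\[
L=\frac{\log(1/|b|)}{\log\alpha},\qquad \kappa=\frac{\log2}{\log\alpha},
\qquad\text{so that}\quad \alpha^{-L}=|b|,\quad 2^{-L}=|b|^\kappa .
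\]

Let $g_k$, $\lambda_k$, $\Psi_k$ be the objects attached to $R^kF$. Let
$I_k=\lambda_k(I)$, and let $V_k$ be the projection of $\Psi_k(I^2)$ to the
$x$-axis.

\begin{defi}
If $(u_s)$ is an orbit of $R^{k+1}F$, the points
$z_{2s-1}=\Psi_k(u_s,u_{s-1})$ and $z_{2s}=R^kF(z_{2s-1})$ define an orbit of
$R^kF$, called its \emph{lift}. By the form of $\Psi_k$, the lift satisfies
\begin{equation}\label{lift}
x_{2s}=\lambda_k(u_s)\in I_k,\qquad x_{2s+1}\in V_k .
\end{equation}
An orbit of $F$ has \emph{depth} $p$ if it is obtained from an orbit of $R^pF$
by $p$ successive lifts. It then has every smaller depth as well. We denote by
$\Gamma_p$ the orbit of depth $p$ obtained from a constant orbit of $R^pF$.
This is the \emph{$2^p$-periodic orbit of the cascade}. For $1\le t\le2^p$, the
\emph{cardinal} of $x_t$ in $\Gamma_p$ is
\[
1+\#\{t'\in[1,2^p]:x_{t'}>x_t\}.
\]
\end{defi}

A constant orbit exists because $x\mapsto g_p(x,x)$ maps $I$ into itself. The
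point $x_0=x_{2^p}$ of $\Gamma_p$ plays the role of the critical point.

\begin{defi}
Let $v(t)$ be the exponent of $2$ in the integer $t$, with $v(0)=\infty$. Let
$\tau_0,\tau_1,\ldots$ be the binary digits of $t-1=\sum\tau_i2^i$, understood
$2$-adically if $t\le0$. We put
\[
e_n(t)=(-1)^{\tau_0+\dots+\tau_n}.
\]
The \emph{level} of a pair of times $(t,t')$ is $n=v(t-t')$. The pair is
\emph{regular} if $e_n(t)(x_t-x_{t'})>0$, and \emph{inverted} if
$e_n(t)(x_t-x_{t'})<0$.
\end{defi}

Passing from $t-1$ to $t$ changes exactly $v(t)+1$ digits. Hence
\begin{equation}\label{estep}
e_n(t+1)=(-1)^{\min(v(t),n)+1}\,e_n(t).
\end{equation}

\begin{Note}\label{gray}
The permutation of \cite{SMG1} lists the times from right to left. It satisfies
$\sigma_2=(1,2)$, and if $\sigma_{2^p}=(s_1,\dots,s_{2^p})$ then
\[
\sigma_{2^{p+1}}=(2s_1-1,\dots,2s_{2^p}-1,\,2s_{2^p},\dots,2s_1).
\]
Induction on $p$ gives the familiar Gray code expression
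\begin{equation}\label{rank}
\sigma_{2^p}^{-1}(t)=1+\sum_{i=0}^{p-1}\frac{1-e_i(t)}2\,2^{p-1-i}.
\end{equation}
Thus, in a pair of level $n$, the time $t$ precedes $t'$ in $\sigma_{2^p}$
exactly when $e_n(t)=1$. The regular pairs are those ordered as in dimension
one.
\end{Note}

\begin{defi}
Given $t$ and $0\le k\le n$, let $\zeta_k$ be the number of initial zeros of
the word $\tau_k\tau_{k+1}\ldots\tau_{n-1}$, so that $\zeta_n=0$. Put
$L'=L-C_0$, where $C_0$ is the constant fixed in Lemma \ref{descent}. The time
$t$ is \emph{$(K,n)$-tame} if
\[
\zeta_{k+1}\le 2^kL'\qquad\text{for all }K\le k<n .
\]
\end{defi}

\begin{Note}\label{count}
A $(K,p)$-tame time is $(K,n)$-tame for $n\le p$. Every time is $(K,n)$-tame if
$n\le2^KL'$. The proportion of times in $[1,2^p]$ that are not $(K,p)$-tame is
at most $\sum_{k\ge K}2^{-2^kL'}\le2\cdot2^{-2^KL'}$.
\end{Note}

\section{Theorems}

The first lemma contains everything that we need from renormalization theory.

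\begin{lem}\label{tower}
There are $M>1$ and $0<\rho<1$ such that, for all $k\ge0$:
\begin{enumerate}
\item[(a)] $\|g_k-f_*\|_{C^1(I^2)}+\|\lambda_k-\lambda_*\|_{C^0(I)}\le M\rho^k$.
\item[(b)] Two orbits of depth $k$ differ by at most $M\rho^k$ at every time.
\item[(c)] $V_k$ lies to the right of $I_k$, at distance at least $1/M$, and
$1/M\le-\partial_xg_k\le M$ on $V_k\times I$.
\item[(d)] $-\partial_yg_k$ has the sign of $b^{2^k}$, and
$(|b|/M)^{2^k}\le|\partial_yg_k|\le(M|b|)^{2^k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the uniform exponential convergence of the renormalizations and of
their domains \cite[Theorem 4.1, Lemma 4.2 and \S5]{CLM}. Part (b) is the
exponential shrinking of the pieces of the attractor \cite[\S5]{CLM}, since at
any given time both orbits lie in the same piece of generation $k$.

For a degenerate map $(f(x),x)$ with critical point $c$, the two intervals in
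(c) are $[f^2(c),f^4(c)]$ and $[f^3(c),f(c)]$. They are disjoint and the first
contains $c$, so (c) holds for all nearby maps. For $k\ge k_0$, with $k_0$
large, $R^kF$ is close to the fixed point by (a). For $k<k_0$ it is close to
$R^kF_0$, because $b$ is small. This proves (c).

Finally, $\det DH=\partial_xg$. By the chain rule and (c), each value of
$\det D(R^{k+1}F)$ is the product of two values of $\det D(R^kF)$ and a factor
in $[M^{-2},M^2]$. Part (d) follows by induction, after enlarging $M$.
\end{proof}

From now on we compare an orbit with one of its shifts. Let $(x_t)$ have depth
$n+1$, let $v(m)=n$, and put
\[
\Delta_t=x_t-x_{t+m}\qquad(t\in\Z).
\]
This covers every pair of distinct times $t,t+m\in[1,2^p]$ of $\Gamma_p$.

\begin{lem}\label{basic}
The differences have the following properties.
\begin{enumerate}
\item[(i)] If $2^n\mid t$, then $(-1)^{n+1+t/2^n}\Delta_t\asymp\alpha^{-n}$.
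\item[(ii)] If $v(t)=k<n$, then
\begin{equation}\label{key}
a_t\Delta_t=-\Delta_{t+2^k}-\beta_t\Delta_{t-2^k},
\end{equation}
where $1/M\le a_t\le M$, the number $\beta_t$ has the sign of $b^{2^k}$, and
$(|b|/M)^{2^k}\le|\beta_t|\le(M|b|)^{2^k}$.
\item[(iii)] If $0\le k\le l\le n$ and $2^l\mid t$, then
$\prod_{i=k}^{l-1}a_{t+2^i}\asymp\alpha^{l-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x^{(k)}$ be the orbit of $R^kF$ from which $x$ is lifted, and let
$\Lambda_k=\lambda_0\circ\dots\circ\lambda_{k-1}$. By \eqref{lift},
$x_{2^ks}=\Lambda_k(x^{(k)}_s)$. By Lemma \ref{tower}(a), the slope of
$\Lambda_k$ has sign $(-1)^k$ and size comparable to $\alpha^{-k}$.

(i) The integers $t/2^n$ and $(t+m)/2^n$ have opposite parity. One of the
corresponding terms of $x^{(n)}$ lies in $V_n$ and the other in $I_n$. Apply
Lemma \ref{tower}(c).

(ii) Both $s=t/2^k$ and $s'=(t+m)/2^k$ are odd. Hence the segment from
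$(x^{(k)}_s,x^{(k)}_{s-1})$ to $(x^{(k)}_{s'},x^{(k)}_{s'-1})$ lies in
$V_k\times I$. Let $a_t$ and $\beta_t$ be the averages of $-\partial_xg_k$ and
$-\partial_yg_k$ over it. Subtracting the values of $g_k$ at the endpoints and
multiplying by the slope of $\Lambda_k$ gives \eqref{key}. The bounds are those
of Lemma \ref{tower}(c,d).

(iii) Let $k\le i<l$. The endpoints of the segment that defines $a_{t+2^i}$
have their second coordinates in $\lambda_i\circ\dots\circ\lambda_{l-1}(I)$.
This interval has length $O(\alpha^{i-l})$. Moreover, a telescoping sum gives
\[
|\lambda_i\circ\dots\circ\lambda_{l-1}(c_*)-c_*|
\le C\sum_{h\ge i}\alpha^{i-h}|\lambda_h(c_*)-c_*|=O(\rho^i).
\]
So these second coordinates are $c_*+O(\rho^i+\alpha^{i-l})$. The first
coordinates are the next terms of the orbit $x^{(i)}$, and hence they are
$f_*(c_*)+O(\rho^i+\alpha^{i-l})$. By \eqref{slope} and Lemma \ref{tower}(a),
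\[
a_{t+2^i}=\alpha+O(\rho^i+\alpha^{i-l}).
\]
The errors have bounded sum and the factors lie in $[1/M,M]$, which proves the
claim.
\end{proof}

Under the hypotheses of (iii), we can apply \eqref{key} at the times
$t+2^k,\dots,t+2^{l-1}$. This gives
\begin{equation}\label{run}
\Delta_{t+2^k}=\Delta_t\sum_{i=k}^{l-1}
\frac{\beta_{t+2^i}}{\prod_{h=k}^{i}(-a_{t+2^h})}
+\frac{\Delta_{t+2^l}}{\prod_{h=k}^{l-1}(-a_{t+2^h})},
\end{equation}
and therefore
\begin{equation}\label{runest}
|\Delta_{t+2^k}|\le C(M|b|)^{2^k}|\Delta_t|+C\alpha^{k-l}|\Delta_{t+2^l}| .
\end{equation}

Equation \eqref{key} computes $\Delta$ at the midpoint of a dyadic interval of
times from its values at the ends. We can thus reach any time $t$ by bisection.
The relevant endpoints are
\[
t_k^-=2^k\lfloor(t-1)/2^k\rfloor,\qquad t_k^+=t_k^-+2^k ,
\]
and $t_0^+=t$.

\begin{lem}\label{descent}
The constant $C_0$ can be chosen so that the following holds. If $t$ is
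$(K,n)$-tame and $K\le k\le n$, then $\Delta_{t_k^-}\ne0$ and
\begin{equation}\label{desc}
\sgn\Delta_{t_k^+}=e_n(t_k^+),\qquad
(-1)^{\zeta_k+1}w_k\asymp\alpha^{-\zeta_k},
\qquad\text{where } w_k=\Delta_{t_k^+}/\Delta_{t_k^-}.
\end{equation}
\end{lem}

\begin{proof}
We have $e_n(t_k^+)=(-1)^{k+\tau_k+\dots+\tau_n}$. So the case $k=n$ follows
from Lemma \ref{basic}(i).

For $k<n$, let $a$ and $\beta$ be the coefficients of \eqref{key} at the
midpoint $t_{k+1}^-+2^k$, and put $\theta_k=\beta/w_{k+1}$. The value of
$\Delta$ at the midpoint is $-(1+\theta_k)\Delta_{t_{k+1}^+}/a$. The midpoint
is $t_k^+$ if $\tau_k=0$, and it is $t_k^-$ if $\tau_k=1$. Hence
\begin{equation}\label{mobius}
w_k=-\frac{1+\theta_k}{a}\,w_{k+1}\quad\text{if }\tau_k=0,\qquad
w_k=-\frac{a}{1+\theta_k}\quad\text{if }\tau_k=1 .
\end{equation}

Suppose that
\begin{equation}\label{theta}
|\theta_i|\le4^{-2^i}\qquad\text{for }k\le i<n .
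\end{equation}
Then the sign of $\Delta_{t_i^+}$ differs from that of $\Delta_{t_{i+1}^+}$
exactly when $\tau_i=0$. This gives the first part of \eqref{desc} at $k$. For
the second part, let $l=k+\zeta_k$. Either $l=n$ or $\tau_l=1$, and in both
cases $-w_l\asymp1$. For $k\le i<l$ we have $\tau_i=0$, and the midpoint is
$t_l^-+2^i$. The estimate for $w_k$ now follows from \eqref{mobius} and Lemma
\ref{basic}(iii). Its constants do not depend on $C_0$.

It remains to prove \eqref{theta} by downward induction. If it holds at $k+1$,
with $k\ge K$, then \eqref{desc} holds at $k+1$, and tameness gives
\[
|\theta_k|\le C(M|b|)^{2^k}\alpha^{\zeta_{k+1}}
\le C\,(M\alpha^{-C_0})^{2^k}.
\]
This is at most $4^{-2^k}$ once $C_0$ is large enough.
\end{proof}

The next lemma shows that a long enough run of zeros does produce inversions,
at every scale.

\begin{lem}\label{invert}
For each $K\ge0$ there is a level $n$, with $K<n\le K+2^K(L+C)$, such that
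every pair $(t,t+m)$ of level $n$ with $t\equiv2^K\pmod{2^n}$ is inverted and
satisfies $|\Delta_{t+2^K}|\le M|\Delta_t|$.
\end{lem}

\begin{proof}
Let $C_1$ be a large constant. Choose an integer $d$ with
\[
2^K(L+C_1)\le d\le2^K(L+C_1)+2,\qquad (-1)^db^{2^K}>0,
\]
and put $n=K+1+d$. The digits $\tau_K,\dots,\tau_{n-1}$ vanish, so
$\zeta_{K+1}=d$ and $t_{K+1}^\pm=t\pm2^K$. Since $b$ is small,
$d\le2^{K+1}L'$, and $t$ is $(K+1,n)$-tame. By Lemma \ref{descent}, $w_{K+1}$
has sign $(-1)^{d+1}$, which is opposite to the sign of $\beta_t$. For large
$C_1$ we also have
\[
|w_{K+1}|\le C(|b|\alpha^{-C_1})^{2^K}\le\tfrac12|\beta_t| .
\]
Thus $\theta=\beta_t/w_{K+1}\le-2$. By \eqref{key},
$a_t\Delta_t=-(1+\theta)\Delta_{t+2^K}$. This gives the stated inequality. It
also shows that $\Delta_t$ has the sign of $\Delta_{t+2^K}$, which is
$e_n(t+2^K)=-e_n(t)$.
\end{proof}

We can now extend the theorem of \cite{SMG1} to the plane. Parts (i) and (ii)
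place no restriction on the period, and they need no information about earlier
orbits.

\begin{thm}\label{main}
Let $p\ge1$ and let $(x_t)$ be the orbit $\Gamma_p$.
\begin{enumerate}
\item[(i)] The symbolic sequence is the one-dimensional one:
$\sgn(x_t-x_{2^p})=(-1)^{v(t)}$ for $0<t<2^p$.
\item[(ii)] If $t\in[1,2^p]$ is $(0,p)$-tame, then $(t,t')$ is regular for
every other $t'\in[1,2^p]$. In particular, the cardinal of $x_t$ is exactly
$\sigma_{2^p}^{-1}(t)$, as given by \eqref{rank}.
\item[(iii)] Let $N_p$ be the number of times $t\in[1,2^p]$ for which the
cardinal of $x_t$ differs from $\sigma_{2^p}^{-1}(t)$, and let $D_p$ be the
largest absolute difference. Then
\[
N_p=D_p=0\quad\text{if }p\le L-C,\qquad
N_p\asymp D_p\asymp|b|^\kappa\,2^p\quad\text{if }p\ge L+C .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) The pair $(t,2^p)$ has level $n=v(t)$, and $t/2^n$ is odd. Apply Lemma
\ref{basic}(i).

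(ii) The pair $(t,t')$ has some level $n<p$, and $t$ is $(0,n)$-tame. Apply
Lemma \ref{descent} with $k=0$, and then Remark \ref{gray}.

(iii) If $p\le L'$, every time is $(0,p)$-tame and there are no errors. In
general, (ii) and Remark \ref{count} give
$N_p\le2^{p+1-L'}\le C|b|^\kappa2^p$. Let $q=\lfloor L'\rfloor$. All pairs of
level less than $q$ are regular. So for $p\ge q$ the point $x_t$ can be
misplaced only relative to times $t'\equiv t\pmod{2^q}$, and
$D_p\le2^{p-q}\le C|b|^\kappa2^p$.

For the lower bounds, take the level $n\le L+C$ of Lemma \ref{invert} with
$K=0$. Let $p>n$ and $N=2^{p-n-1}$. Consider the $N$ times $t\equiv1$ and the
$N$ times $t'\equiv1+2^n$ modulo $2^{n+1}$. Each pair $(t,t')$ is inverted and
has $e_n(t)=1$, so $x_t<x_{t'}$. Every such $x_t$ therefore has cardinal at
least $N+1$. By \eqref{rank}, $\sigma_{2^p}^{-1}(t)\le N$ and
$\sigma_{2^p}^{-1}(1)=1$. Hence $N_p$ and $D_p$ are at least $N$, and
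$N\ge|b|^\kappa2^p/C$.
\end{proof}

\begin{ex}
Suppose that $L'=10$. A time can fail to be $(0,p)$-tame only if
$\tau_1,\dots,\tau_{11}$ all vanish, or $\tau_2,\dots,\tau_{22}$ all vanish, or
$\tau_3,\dots,\tau_{43}$ all vanish, and so on. These are the times
\[
t\equiv1,2\pmod{2^{12}},\qquad t\equiv1,\dots,4\pmod{2^{23}},\qquad
t\equiv1,\dots,8\pmod{2^{44}},\quad\ldots
\]
They come a few steps after a very close return to $x_0$, and their proportion
is below $10^{-3}$. At every other time formula \eqref{rank} is exact, however
large $p$ is.
\end{ex}

We turn to the second question. Averaging $\partial_xg$ and $-\partial_yg$ over
the segment from $z_t$ to $z_{t+m}$ gives a recurrence valid at every time:
\begin{equation}\label{hill}
\Delta_{t+1}=A_t\Delta_t-B_t\Delta_{t-1},\qquad 1/M\le B_t/b\le M .
\end{equation}

\begin{lem}\label{coef}
There is $c_0>0$ such that, if $v(t)=k<n$ and $|b|\alpha^k\le c_0$, then
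\[
(-1)^{k+1}A_t\asymp\alpha^{-k}.
\]
In particular, by \eqref{estep}, $e_n(t+1)=\sgn(A_t)\,e_n(t)$ at such times.
\end{lem}

\begin{proof}
Let $c_b$ be the critical point of $f_b$. It is a nondegenerate maximum, so
$-f_b'(x)/(x-c_b)\asymp1$ on $I$. Also, for any pair of times,
\begin{equation}\label{Af}
A_t=f_b'(x)+O(|b|)\qquad\text{for some $x$ between $x_t$ and $x_{t+m}$.}
\end{equation}

Let $\xi$ be the common point of the nested intervals $\Lambda_k(I)$. We claim
that $\xi=c_b+O(|b|)$. Consider an auxiliary pair of level
$q=\lfloor L'\rfloor$ in $\Gamma_{q+1}$. All times are $(0,q)$-tame. Lemma
\ref{descent} at the times $1$ and $0$ gives
\[
|\Delta_1/\Delta_0|\asymp\alpha^{-q}\asymp|b|,\qquad
|\Delta_0/\Delta_{-1}|\asymp1 .
\]
By \eqref{hill}, $A_0=O(|b|)$ for this pair. By \eqref{Af}, some point of
$\Lambda_q(I)$ is within $O(|b|)$ of $c_b$. That interval contains $\xi$ and
has length $O(|b|)$, which proves the claim.

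For the pair in the statement, $x_t$ and $x_{t+m}$ lie in $\Lambda_k(V_k)$,
while $\xi\in\Lambda_k(I_k)$. So the point $x$ of \eqref{Af} satisfies
$(-1)^k(x-\xi)\asymp\alpha^{-k}$. The errors $O(|b|)$ are negligible against
$\alpha^{-k}$ when $c_0$ is small.
\end{proof}

\begin{thm}\label{law}
For each $K\ge1$ there are $b_K>0$ and $E_K>0$ such that the following holds
for $0<|b|<b_K$ and every $p$. Let $(t,t')$ be a pair of $\Gamma_p$ of level
$n$, with $K\le n<p$, and let $t$ be $(K,n)$-tame. Put
\[
j=t-t_K^-\in[1,2^K],\qquad \ell=\min(v(t_K^-),n).
\]
If $j=2^K$, the pair is regular. If $j<2^K$, then
\[
\sgn(x_t-x_{t'})=
\begin{cases}
e_n(t)&\text{if }\ell\le jL-E_K,\\[2pt]
(\sgn b)^j\,(-1)^{\ell+v(j)}\,e_n(t)&\text{if }\ell\ge jL+E_K.
\end{cases}
\]
\end{thm}

The pairs of level less than $K$ are regular when $b$ is small. By Remark
\ref{count}, the tameness hypothesis excludes no time if $p\le2^KL'$, and it
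excludes a proportion $O_K(|b|^{\kappa2^K})$ of the times in general.

\begin{proof}
In this proof the constants may depend on $K$. Write $T=t_K^-$,
$X=\Delta_{T+2^K}$ and $Y=\Delta_T$. Since $\zeta_K=\ell-K$, Lemma
\ref{descent} gives
\begin{equation}\label{XY}
\sgn X=e_n(T+2^K),\qquad(-1)^{\ell-K+1}X/Y\asymp\alpha^{-\ell}.
\end{equation}
This settles the case $j=2^K$.

For $0<i<2^K$ put $s_i=(-1)^{v(i)+1}$. By Lemma \ref{coef},
$s_iA_{T+i}\asymp1$. Let $(P_i)$ and $(Q_i)$, for $0\le i\le2^K$, be nonzero
solutions of
\[
y_{i+1}=A_{T+i}\,y_i-B_{T+i}\,y_{i-1}\qquad(0<i<2^K)
\]
with $P_0=0$ and $Q_{2^K}=0$. Forward induction for $P$ and backward induction
for $Q$ give, for small $b$,
\[
\frac{P_{i+1}}{P_i}=A_{T+i}+O(|b|),\qquad
\frac{Q_i}{Q_{i-1}}=\frac{B_{T+i}}{A_{T+i}+O(|b|)}\qquad(0<i<2^K).
\]
We may therefore normalize $P_{2^K}=Q_0=1$. The two solutions form a basis, and
comparing the values at both ends gives
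\[
\Delta_t=P_jX+Q_jY=P_jX\,(1+\Theta),\qquad\Theta=\frac{Q_jY}{P_jX}.
\]

For $0<j<2^K$ we have
\[
|P_j|\asymp1,\quad \sgn P_j=\prod_{i=j}^{2^K-1}s_i,\qquad
|Q_j|\asymp|b|^j,\quad \sgn Q_j=(\sgn b)^j\prod_{i=1}^js_i .
\]
By \eqref{estep} and \eqref{XY}, the sign of $P_jX$ is $e_n(t)$. Also
$\prod_{i=1}^{2^K-1}s_i=e_n(2^K)/e_n(1)=(-1)^K$. Using \eqref{XY} again, we get
\[
|\Theta|\asymp\alpha^{\ell-jL},\qquad
\sgn\Theta=(\sgn b)^j\,s_j\,(-1)^K(-1)^{\ell-K+1}
=(\sgn b)^j(-1)^{\ell+v(j)} .
\]
If $E_K$ is large, then $|\Theta|<1$ in the first case of the statement and
$|\Theta|>1$ in the second.
\end{proof}

The case $K=1$ yields a new permutation for the points nearest the critical
value.

\begin{cor}\label{block}
Let $L+C\le q<p\le2L-C$, and read times modulo $2^p$. If $(-1)^qb<0$, the times
$t\equiv1\pmod{2^q}$ of $\Gamma_p$ appear from right to left in the order
\[
1+2^q\,\sigma_{2^{p-q}}(i),\qquad i=1,\dots,2^{p-q}.
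\]
If $(-1)^qb>0$, they appear in the reverse order. In dimension one their order
is $1+2^q(\sigma_{2^{p-q}}(i)-1)$.
\end{cor}

\begin{proof}
Two such times $t=1+2^qs$ and $t'$ form a pair of level $n\ge q$. Theorem
\ref{law} applies with $K=j=1$ and $\ell\ge q$. Together with \eqref{estep}, it
gives
\[
\sgn(x_t-x_{t'})=\sgn(b)(-1)^\ell e_n(t)=-\sgn(b)\,e_n(2^qs)
=-\sgn(b)(-1)^q\,e_{n-q}(s).
\]
In dimension one the sign is $e_n(t)=e_{n-q}(s+1)$. Now use Remark \ref{gray}.
\end{proof}

\begin{ex}
In Corollary \ref{block} take $q=p-2$ and $r=2^q$. Since $\sigma_4=(1,3,4,2)$,
a unimodal map has
\[
x_1>x_{1+2r}>x_{1+3r}>x_{1+r}.
\]
For the H\'enon map with $b>0$ and $p$ odd, the same four points satisfy
\[
x_{1+r}>x_{1+3r}>x_1>x_{1+2r}.
\]
By Theorem \ref{main}(i), the two orbits have the same symbolic sequence. So in
the plane the symbolic sequence no longer determines the cardinal ordering.
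\end{ex}

We come to the third question. We say that a function $\varphi$ on $I^2$
\emph{orders} $\Gamma_p$ if
\[
\varphi(z_{\sigma_{2^p}(1)})>\varphi(z_{\sigma_{2^p}(2)})>\dots>
\varphi(z_{\sigma_{2^p}(2^p)}).
\]
For $\eta\ge0$, let $\mathcal C_\eta$ be the class of $C^1$ functions with
$\partial_x\varphi>0$ and $|\partial_y\varphi|\le\eta\,\partial_x\varphi$. The
class $\mathcal C_0$ consists of functions of $x$ alone. The next lemma uses
the standard Lipschitz envelope \cite{McS} to reduce the choice of an
observable to a condition on pairs.

\begin{lem}\label{sep}
Let $(x_i,y_i)$, $1\le i\le N$, be points of $I^2$. There is
$\varphi\in\mathcal C_\eta$ such that $\varphi(x_i,y_i)$ is strictly decreasing
in $i$ if and only if
\[
x_i-x_{i'}>-\eta\,|y_i-y_{i'}|\qquad\text{whenever }i<i'.
\]
\end{lem}

\begin{proof}
If the inequality fails for some $i<i'$, then every $\varphi\in\mathcal C_\eta$
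is nondecreasing along the segment from the $i$-th point to the $i'$-th point.

Conversely, assume the inequalities and put
$G_l(y)=\min_{i\le l}(x_i+\eta|y-y_i|)$. This function is $\eta$-Lipschitz. The
number $x_i-G_l(y_i)$ is nonnegative for $i\le l$ and negative for $i>l$.
Subtract a small constant from $G_l$ and mollify it. It becomes smooth, it stays
$\eta$-Lipschitz, and both inequalities are now strict. For $\delta>0$ the
function
\[
\varphi(x,y)=\sum_{l=1}^N\arctan\frac{x-G_l(y)}\delta
\]
belongs to $\mathcal C_\eta$. As $\delta\to0$, its value at the $i$-th point
tends to $\frac\pi2(N-2i+2)$, which decreases strictly with $i$.
\end{proof}

\begin{thm}\label{best}
There are $\eta_0>0$ and $C>1$ such that the following holds for all
$0\le\eta\le\eta_0$. Put
\[
p(\eta,b)=\Bigl(1+\frac\eta{|b|}\Bigr)^{\kappa}L .
\]
If $p\le p(\eta,b)/C$, some $\varphi\in\mathcal C_\eta$ orders $\Gamma_p$. If
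$p\ge C\,p(\eta,b)$, no $\varphi\in\mathcal C_\eta$ orders $\Gamma_p$.
\end{thm}

\begin{proof}
By Lemma \ref{sep} and Remark \ref{gray}, such a $\varphi$ exists if and only
if every pair $(t,t+m)$ of level $n<p$ satisfies
\begin{equation}\label{cone}
e_n(t)\Delta_t>-\eta\,|\Delta_{t-1}| .
\end{equation}

\emph{Existence.} Let $c_1>0$ be such that $|A_t|\ge c_1\alpha^{-v(t)}$ in
Lemma \ref{coef}, and let $C_2=2M/c_1$. Let $K$ be the largest positive integer
with $C_2|b|\alpha^K\le\eta$, or $K=0$ if there is none. Then
$2^K\asymp(1+\eta/|b|)^\kappa$. It suffices to prove \eqref{cone} for
$p\le2^KL'$.

If $K=0$, all pairs are regular. Suppose $K\ge1$. For small $\eta_0$ we have
$K\le L'$ and $|b|\alpha^K\le c_0$. The pairs of level $n<K$ are regular, so
let $n\ge K$. Put $\eta_t=0$ if $2^K\mid t$, and
$\eta_t=C_2|b|\alpha^{v(t)}\le\eta$ otherwise. We show that
\begin{equation}\label{conet}
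e_n(t)\Delta_t>-\eta_t|\Delta_{t-1}|\qquad\text{for all }t .
\end{equation}

Every time is $(K,n)$-tame, so Lemma \ref{descent} gives \eqref{conet} at the
multiples of $2^K$. We proceed backwards from each of them. Let $2^K\nmid t$
and assume \eqref{conet} at $t+1$. We may suppose that
$e_n(t)\Delta_t=-|\Delta_t|$, since otherwise there is nothing to prove.
Multiplying \eqref{hill} by $e_n(t+1)=\sgn(A_t)e_n(t)$ gives
\[
-\eta_{t+1}|\Delta_t|<e_n(t+1)\Delta_{t+1}
\le-|A_t||\Delta_t|+M|b||\Delta_{t-1}| .
\]
If $\eta_{t+1}\neq0$, then $v(t)+v(t+1)<K$, because one of the two terms is
zero. In all cases, therefore,
\[
\eta_{t+1}/|A_t|\le C_2|b|\alpha^K/c_1\le\eta_0/c_1\le1/2
\]
for small $\eta_0$. It follows that
$|\Delta_t|<2M|b||\Delta_{t-1}|/|A_t|\le\eta_t|\Delta_{t-1}|$, which is
\eqref{conet} at $t$.

\emph{Nonexistence.} Let $K\ge0$ be the least integer with
$|b|\alpha^K\ge C_3\eta$, where $C_3$ is chosen below. Again
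$2^K\asymp(1+\eta/|b|)^\kappa$, and $|b|\alpha^K\le c_0$ provided that
$\alpha C_3\eta_0\le c_0$. Let $n\le C2^KL$ be the level given by Lemma
\ref{invert}. Take $p>n$, $t=2^K$ and $m=2^n$. This pair is inverted, and
$|\Delta_{t+2^K}|\le M|\Delta_t|$. Estimate \eqref{runest}, with $k=0$ and
$l=K$, gives
\[
|\Delta_{t+1}|\le C(|b|+\alpha^{-K})|\Delta_t|\le C\alpha^{-K}|\Delta_t| .
\]
Lemma \ref{coef} gives $|A_t|\le C\alpha^{-K}$. By \eqref{hill},
\[
|b|\,|\Delta_{t-1}|\le C'\alpha^{-K}|\Delta_t|,
\]
where $C'$ does not depend on $C_3$. Take $C_3=C'$. Then
$e_n(t)\Delta_t=-|\Delta_t|\le-\eta|\Delta_{t-1}|$, and \eqref{cone} fails.
\end{proof}

\begin{ex}
For $\eta=0$ the theorem gives the order of the threshold in Theorem
\ref{main}. For $\eta=|b|^{1/2}$ the level curves are still almost vertical,
but the number of doublings that can be ordered rises to order
$|b|^{-\kappa/2}L$. For $\eta=\eta_0$ it is of order $|b|^{-\kappa}L$.
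\end{ex}

Finally we remove every restriction on the level curves. The orbits of depth
$k$ form a decreasing sequence of nonempty compact sets. By Lemma
\ref{tower}(b), exactly one orbit $(x_t)$ has every depth, and $\Gamma_p$
converges to it. Its shifts by multiples of $2^k$ have depth $k$. Hence
$t\mapsto z_t$ extends continuously to the $2$-adic integers $\Z_2$, with
$F(z_t)=z_{t+1}$. The image $\mathcal O$ is the Cantor attractor of $F$.

\begin{thm}\label{never}
If $\varphi\in C^1(I^2)$ orders $\Gamma_p$ for infinitely many $p$, then
$d\varphi=0$ at every point of $\mathcal O$.
\end{thm}

\begin{proof}
Take the orbit of infinite depth, put $m=2^n$, and let $n\to\infty$.

\emph{Step 1: limiting directions.} Apply \eqref{run} with $t=k=0$ and $l=n$,
and divide by $\Delta_0$. By Lemma \ref{basic}, the last term is
$O(\alpha^{-n})$ and the $i$-th term of the sum is $O(\alpha^{-i})$, uniformly
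in $n$. Each coefficient converges, because the segment that defines it shrinks
to a point. So $\Delta_1/\Delta_0$ converges. The coefficients of \eqref{hill}
also converge, and $B_t$ stays away from zero. Therefore
$u_t=\lim\Delta_t/\Delta_0$ exists for all $t\in\Z$. The vectors
$U_t=(u_t,u_{t-1})$ satisfy $DF(z_t)U_t=U_{t+1}$, and they are nonzero because
$u_0=1$.

Estimate \eqref{runest} at $t=0$, with $l=n$, gives
$|u_{2^K}|\le C(M|b|)^{2^K}$ for every $K$. The time $0$ is $(0,n)$-tame, since
all its digits $\tau_i$ equal $1$. So Lemma \ref{descent} gives
$|u_{-2^K}|\le C$. Applying \eqref{runest} at $t=\pm2^K$, with $k=0$ and $l=K$,
we obtain
\begin{equation}\label{growth}
\|U_{1+2^K}\|\le C(M|b|)^{2^K},\qquad\|U_{1-2^K}\|\le C .
\end{equation}

\emph{Step 2: $d\varphi$ annihilates these directions.} Fix an integer
$t\ge1$. For large $n$ the sign $e=e_n(t)$ does not depend on $n$. Letting
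$p\to\infty$ in the hypothesis gives
\[
e\,\bigl(\varphi(z_t)-\varphi(z_{t+2^n})\bigr)\ge0 .
\]
The quotient $(\varphi(z_t)-\varphi(z_{t+2^n}))/\Delta_0$ tends to
$d\varphi(z_t)U_t$. By Lemma \ref{basic}(i), the sign of $\Delta_0$ alternates
with $n$. Hence $d\varphi(z_t)U_t=0$ for every integer $t\ge1$.

\emph{Step 3: an invariant line field.} Suppose that $d\varphi$ does not vanish
identically on $\mathcal O$. Then $d\varphi(z_t)\ne0$ on some residue class
$r+2^N\Z_2$. On this class put $E(t)=\ker d\varphi(z_t)$. Transport this line
field to the other classes by $DF,\dots,DF^{2^N-1}$. The result is continuous
on $\Z_2$. By Step 2, $E(t)=\R U_t$ for all integers $t\ge2^N$. These integers
are dense in $\Z_2$, so $DF(z_t)E(t)=E(t+1)$ everywhere. In particular,
$E(t)=\R U_t$ for all $t\in\Z$.

Continuous invariant line fields are ruled out in \cite{CLM}, and
\eqref{growth} gives a direct argument for ours. The function
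$h(t)=\log\|DF(z_t)|_{E(t)}\|$ is uniformly continuous on $\Z_2$. Therefore
\[
\log\frac{\|U_{1+2^K}\|\,\|U_{1-2^K}\|}{\|U_1\|^2}
=\sum_{t=1}^{2^K}\bigl(h(t)-h(t-2^K)\bigr)=o(2^K).
\]
By \eqref{growth}, the left side is at most $2^K\log(M|b|)+O(1)$. This is a
contradiction, since $M|b|<1$.
\end{proof}

\section{Conclusions}

By Theorem \ref{main}, the permutation $\sigma_{2^p}$ remains exact in the
plane, at all periods, for every point whose time passes a test on its binary
digits. The proportion of errors and the period at which they first appear are
both determined up to constant factors, and both are governed by the universal
exponent $\kappa=\log2/\log\alpha$. As $b\to0$ with $p$ fixed, every time
becomes tame and the formula of \cite{SMG1} is recovered. Theorem \ref{law}
describes the ordering that replaces it. Theorems \ref{best} and \ref{never}
show how long a change of observable can postpone the errors, and that no
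smooth coordinate removes them.

The scope differs from that of the one-dimensional theorem, which needs no
smoothness. Our maps are analytic, strongly dissipative and at the accumulation
point of their cascade, and we have not computed the constants. Theorem
\ref{law} also leaves undecided the resonant pairs, those with $|\ell-jL|<E_K$,
for which the two terms in its proof have comparable size.

\end{document}
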